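# Small holes in self-affine carpets and sponges: the dimension drop at every centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the first-order asymptotics of the Hausdorff dimension of the set of points whose orbits avoid a small ball. The result holds at every centre, for Bedford–McMullen sponges in all dimensions and for Lalley–Gatzouras and Barański carpets. The drop is governed by an explicit nonlinear functional of the ball, and need not be asymptotic to a constant multiple of its measure. We also find the drop in box dimension at every centre of a Bedford–McMullen carpet.

## 1. Introduction

### 1.1 Previous results

Let $X$ be the repeller of an expanding map, and let $X_r$ be the set of points whose orbits never enter $B(z,r)$. For conformal maps, Ferguson and Pollicott [FP], building on [BY, KL], found the asymptotics of $\dim_H X-\dim_H X_r$ at every centre.

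The best non-conformal result for balls that I know is due to Ferguson, Jordan and Rams [FJR]. For a planar Bedford–McMullen carpet with expansion factors $m<n$, they show that
$$\frac{\dim_HX-\dim_HX_r}{\mu_{\dim}(B(z,r))}$$
tends to $1/\log m$ if no column contains two digits, and to $1/\log n$ otherwise. Here $\mu_{\dim}$ is the measure of maximal dimension, and columns run in the strongly expanded direction. This holds for *almost every* $z$ with respect to suitable fully supported ergodic measures. Periodic centres are explicitly excluded. They also prove an almost-everywhere result for box dimension.

Koivusalo and Rams [KR] treat certain other self-affine sets, but only for cylinder holes and Lebesgue-almost all translation parameters. Kong, Ma and Simon [KMS] treat random one-letter holes in carpets, which do not shrink.

### 1.2 Setting

Let $F_a$, $a\in D$, be finitely many affine contractions of $Q=[0,1]^d$ into itself. Their linear parts $\Lambda_a$ are positive and diagonal, and the boxes $F_aQ$ have disjoint interiors. The attractor $X$ is of one of three types.

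* **Sponge** (Bedford–McMullen). Here $F_a(x)=((x_i+a_i)/m_i)_i$, with integers $2\le m_1\le\dots\le m_d$ and $D\subset\prod_i\{0,\dots,m_i-1\}$.
* **Lalley–Gatzouras carpet.** Here $d=2$, each box is wider than it is tall, and the horizontal projections of two boxes coincide or have disjoint interiors.
* **Barański carpet.** Here $d=2$, and the boxes are cells of a product of two partitions of $[0,1]$ into intervals.

We assume that no coordinate is constant on $X$. The metric is Euclidean. For sponges we also allow the flat metric of the torus, as in [FJR].

Let $\Sigma=D^{\mathbb N}$, with shift $\sigma$ and coding map $\Pi:\Sigma\to X$. Fix $z\in X$, let $Z$ be its set of codings, and put
$$U_r=\Pi^{-1}B(z,r),\qquad Y(G)=\{\omega:\sigma^k\omega\notin G\text{ for all }k\ge0\},\qquad X_r=\Pi Y(U_r).$$
For a sponge on the torus, $X_r$ is the survivor set of $x\mapsto(m_ix_i)_i$.

Call $z$ *periodic* if it has a purely periodic coding. In that case $Z=\{w^\infty:w\in W\}$, where $W$ is a set of primitive words of a common length $\tau$ (Lemma 2). There is only one such word, except possibly on the torus when a coordinate of $z$ is zero.

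A probability vector $p$ on $D$ has Bernoulli measure $\mu_p$ and Lyapunov exponents $\chi_i(p)=-\sum_ap_a\log(\Lambda_a)_{ii}$. Number the coordinates so that $\chi_1\le\dots\le\chi_d$. This numbering depends on $p$ only for Barański carpets.

Let $\pi_ia$ be the restriction of $F_a$ to the first $i$ coordinates, with $\pi_0$ trivial. Extend $\pi_i$ to words, sequences and measures. Let $\mathcal F_i$ be the $\sigma$-algebra on $\Sigma$ generated by $\pi_i$. The *$i$-fibre* of $\omega$ is $\pi_i^{-1}(\pi_i\omega)$. With $H$ denoting Shannon entropy and $1/\chi_{d+1}=0$, put
$$\beta_i=\frac1{\chi_i}-\frac1{\chi_{i+1}},\qquad g(p)=\sum_{i=1}^d\beta_i(p)H(\pi_ip).$$
Then $s:=\dim_HX=\max g$ [KP, LG, Ba]. Let $\mathcal M$ be the set of maximisers. It is a single point for sponges, but not in general [BF].

### 1.3 Results

Put $\phi_i(t)=1-(1-t)^{\chi_i/\chi_{i+1}}$. For a Borel set $E\subset\Sigma$, define
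$$u_d^E=1_E,\qquad u_i^E=\phi_i\big(\mathbb E_{\mu_p}[u_{i+1}^E\mid\mathcal F_i]\big)\quad(1\le i<d),\qquad \Phi_p(E)=\frac1{\chi_1}\int u_1^E\,d\mu_p.$$
In the plane this reads
$$\Phi_p(E)=\frac1{\chi_1}\int\Big[1-\big(1-\mu_p(E\mid\mathcal F_1)\big)^{\chi_1/\chi_2}\Big]d\mu_p.$$
Finally, set
$$\Gamma_p(E)=\begin{cases}\Phi_p(E)&\text{if $z$ is not periodic,}\\ \sum_{w\in W}(1-\mu_p[w])\,\Phi_p(E\cap[w])&\text{if $z$ is periodic.}\end{cases}$$

**Theorem 1.** *For each of the three types and every $z\in X$,*
$$\dim_HX-\dim_HX_r\sim\inf_{p\in\mathcal M}\Gamma_p(U_r)\qquad(r\to0).$$
*If $X$ is a sponge and $z_1$ is irrational and not a Liouville number, the ratio of the two sides is $1+O(r^c)$ for some $c>0$.*

The next theorem evaluates the right side. Write $\|x\|=\operatorname{dist}(x,\mathbb Z)$. Call a point $z$ of a sponge *tame* if $\log\|m_i^kz_i\|=o(k)$ for each $i$. For example, periodic points with no integer coordinate are tame. For sponges, write $\mathcal M=\{p\}$ and
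$$R(r)=(\dim_HX-\dim_HX_r)/\mu_p(U_r).$$

**Theorem 2.**

*(a) Suppose that, for each $p\in\mathcal M$, every coding of $z$ has an infinite $(d-1)$-fibre. Then $\Phi_p$ may be replaced by $\mu_p/\chi_d(p)$ in the asymptotic formula of Theorem 1.*

*(b) Let $z$ be a tame point of a sponge with $m_1<\dots<m_d$, and let $\zeta$ be its unique coding. Let $j$ be least such that the $j$-fibre of $\zeta$ is finite. Put $t_d=1$ and, for $j\le i<d$,*
$$q_i=\prod_{k\ge1}\frac{(\pi_{i+1}p)(\pi_{i+1}\zeta_k)}{(\pi_ip)(\pi_i\zeta_k)},\qquad t_i=\phi_i(q_it_{i+1}).$$
*Let $\theta=1-\mu_p[\zeta|_\tau]$ if $z$ is periodic, and $\theta=1$ otherwise. Then*
$$\lim_{r\to0}R(r)=\frac{\theta\,t_j}{q_j\cdots q_{d-1}\log m_j}.$$

*(c) There is a planar carpet with $(m_1,m_2)=(3,4)$ and a centre at which $\liminf R=1/\log4$ and $\limsup R=1/\log3$.*

In the plane, suppose the vertical line through a tame centre contains $M$ points of $X$. Then (b) gives the limit
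$$\frac{\theta M}{\log m}\Big(1-\big(1-\tfrac1M\big)^{\log m/\log n}\Big).$$
The two constants in [FJR] are the cases $M=1$ and $M=\infty$, with $\theta=1$.

Their Hausdorff dimension theorem is recovered as follows. Almost every point for a fully supported ergodic measure has a dense orbit, so each of its codings contains every letter infinitely often. If some column contains two digits, (a) applies. Otherwise $\mathcal F_1=\mathcal F_2$ and $\Phi_p=\mu_p/\log m$.

For box dimension, let $X$ be a sponge with $d\ge2$ and $m_{d-1}<m_d$, and write $\pi=\pi_{d-1}$. Let $\lambda$ and $\tilde\lambda$ be the uniform Bernoulli measures on $\Sigma$ and $\pi\Sigma$. For $G\subset\Sigma$ put $\widetilde G=\{y\in\pi\Sigma:\pi^{-1}y\subset G\}$. Call a coding *rigid* if its $(d-1)$-fibre is a single point.

**Theorem 3.** *Suppose that $d=2$, or that no coding of $z$ is rigid. For both upper and lower box dimension,*
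$$\dim_BX-\dim_BX_r\sim\beta_d\,\theta_B\,\lambda(U_r)+\beta_{d-1}\,\tilde\theta_B\,\tilde\lambda(\widetilde U_r).$$
*Here $\theta_B=1-|D|^{-\tau}$ and $\tilde\theta_B=1-|\pi D|^{-\tau}$ if $z$ is periodic, and both equal $1$ otherwise. If no coding is rigid, $\widetilde U_r$ is empty for small $r$.*

The proofs do not use spectral perturbation theory. We identify $\Phi$ with the cost, in weighted relative entropy, of avoiding a set (§3). We compute that cost on a time window of length $r^{-\varepsilon}$ (§4). We then join windows at negligible extra cost (§5).

## 2. Preliminaries

The positive constants $C,c,\gamma$ may change from line to line, and $r$ is always small.

We use the dimension formulae of Kenyon–Peres [KP], Lalley–Gatzouras [LG] and Barański [Ba]. Each of the three classes is closed under passing to subsystems of iterates. Hence, for nonempty $\mathcal W\subset D^n$,
$$\dim_H\Pi(\mathcal W^{\mathbb N})=\max_P\frac1n\sum_i\beta_i(\bar P)H(\pi_iP).\tag{1}$$
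Here $P$ ranges over probability vectors on $\mathcal W$, and $\bar P$ is the expected letter-frequency vector. For general diagonal systems with $d\ge3$, this formula fails [DS].

The weights $\beta_i$ are Lipschitz in $p$. If $p$ and $q$ number the coordinates differently, then $d=2$ and $\beta_1(p),\beta_1(q)=O(|p-q|)$. So a change of numbering causes an error of the same order as the change of weights.

**Lemma 1.** *$\mathcal M$ is a compact set of strictly positive vectors. For some $b_0>0$ and all $q$,*
$$c\operatorname{dist}(q,\mathcal M)^{b_0}\le s-g(q)\le C\operatorname{dist}(q,\mathcal M)^2.$$

*Proof.* The function $g$ is continuous. Suppose $p_a=0$ and let $p'=(1-t)p+t\delta_a$. Then $H(p')\ge(1-t)H(p)+t\log(1/t)$, and $H(\pi_ip')\ge(1-t)H(\pi_ip)$ by concavity. Thus $g(p')\ge g(p)+ct\log(1/t)-Ct$, and $p\notin\mathcal M$.

For the first two types, $g$ is real analytic on the open simplex. For a Barański carpet, let $g_x,g_y$ be the analytic expressions given by the two numberings. In the evident notation,
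$$g_x-g_y=(1/\chi_x-1/\chi_y)\big(H(\pi_xp)+H(\pi_yp)-H(p)\big).$$
The last factor is nonnegative, so $g=\max(g_x,g_y)$.

In all cases, then, $s-g$ is the minimum of at most two nonnegative analytic functions whose zeros lie in $\mathcal M$. Taylor's theorem gives the upper bound. The lower bound follows from Łojasiewicz's inequality: on a compact set, the modulus of an analytic function is at least a constant times a power of the distance to its zero set. ∎

Fix a compact neighbourhood $\mathcal P$ of $\mathcal M$ in the open simplex, containing the uniform vector. All estimates below are uniform in $p\in\mathcal P$, and we often omit the subscript $p$. Let $\rho<1$ bound the entries of all vectors in $\mathcal P$.

**Lemma 2.**

*(a) There is $c_0>0$ such that $U_{2r}$ meets at most $C$ cylinders of each length $k\le\ell:=\lfloor c_0\log(1/r)\rfloor$.*

*(b) If $\zeta,\zeta'\in Z$, $i,j\ge1$ and $\sigma^j\pi_i\zeta=\pi_i\zeta'$, then $\pi_i\zeta=\pi_i\zeta'$. If $z$ is periodic, all its codings have the same least period.*

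*Proof.* (a) For small $c_0$, all sides of the boxes of level $k\le\ell$ exceed $r$. Each such box meeting $B(z,2r)$ contains a cube of side $r$ inside $B(z,Cr)$. Compare volumes.

(b) Consider first the Euclidean metric. The projected system also has boxes with disjoint interiors, and $(z_1,\dots,z_i)$ is the fixed point of $F_w$, where $w=\pi_i\zeta|_j$. Each box $F_w^k[0,1]^i$ is a relative neighbourhood of this point in $[0,1]^i$. So no other box of that level contains the point, and its only coding is $w^\infty$.

On the torus, $m_k^jz_k=z_k \pmod 1$ for $k\le i$, so every base-$m_k$ expansion of $z_k$ is $j$-periodic. In either metric, taking $i=d$ gives the last assertion. ∎

It follows that $Z$ is finite. By compactness, for each $K$ we have $U_{2r}\subset\bigcup_{\zeta\in Z}[\zeta|_K]$ when $r$ is small. Since $U_r$ contains a cylinder of length $O(\log(1/r))$,
$$r^C\le\mu(U_r)\le\mu(U_{2r})\le C\rho^\ell.\tag{2}$$
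Also, if $\zeta$ has an infinite $i$-fibre, then
$$\big\|\mu([\zeta|_K]\mid\mathcal F_i)\big\|_\infty=\prod_{k\le K}\frac{p(\zeta_k)}{(\pi_ip)(\pi_i\zeta_k)}\longrightarrow0\qquad(K\to\infty).\tag{3}$$

The next proof uses the decoupling trick from the quadratic Littlewood–Offord problem [CTV].

**Lemma 3 (thin annuli).** *For $0<t<1/2$,*
$$\mu(U_{(1+t)r}\setminus U_{(1-t)r})\le Ct^\gamma\mu(U_{2r}).$$

*Proof.* On the torus, treat each lift of $z$ separately. Partition $\Sigma$ into cylinders $[u]$, with $u$ minimal such that $\operatorname{diam}F_uQ<r/2$. Those meeting the annulus lie in $U_{2r}$. It suffices to bound the conditional probability of the annulus in $[u]$ by $Ct^\gamma$, for small $t$.

The longest side of $F_uQ$, in direction $e$ say, has length at least $cr$. Choose letters $a,b$ whose fixed points differ in coordinate $e$. The maps $F_{ab}$ and $F_{ba}$ have the same linear part, and they differ by a constant vector $v$ with $v_e\ne0$.

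Fix $k_0\ge2$ such that words of length $k_0$ contract by a factor at most $1/3$. After $u$, mark $n$ pairs of adjacent positions, at spacing $k_0$. Call a pair *active* if it reads $ab$ or $ba$. Outside an event of probability $Ce^{-cn}$, at least $cn$ pairs are active.

Condition on the set of active pairs and on all other letters. Then
$$\Pi\omega=x_0+\sum_{j\text{ active}}\epsilon_jM_jv.$$
The $\epsilon_j\in\{0,1\}$ are independent and fair. The $M_j$ are fixed positive diagonal matrices, each at most one third of its predecessor, with $(M_j)_{ee}\ge e^{-Cn}r$.

Split the active indices into two halves, and write the sum as $\xi+\xi'$. Take independent copies $\xi_1,\xi_2$ of $\xi$ and $\xi_1',\xi_2'$ of $\xi'$. If the digit strings of $\xi_1$ and $\xi_2$ differ, first at index $j$, then $\xi_1-\xi_2=\pm Mv$ with $M$ diagonal and $M\ge M_j/2$. So if the strings differ in both halves,
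$$|(\xi_1-\xi_2)\cdot(\xi_1'-\xi_2')|\ge e^{-Cn}r^2.$$
If all four points $x_0+\xi_k+\xi_l'$ lie in the annulus, the alternating sum of their squared distances from $z$ shows that this inner product has modulus at most $6tr^2$.

Take $n=\lfloor c'\log(1/t)\rfloor$, with $c'$ so small that the two bounds are incompatible. All four points then lie in the annulus with probability at most $C2^{-cn}$. By two applications of Cauchy–Schwarz, this bounds the fourth power of the probability for a single point. ∎

**Scales.** Let $L=\lceil C_1\log(1/r)\rceil\ge\ell$. Let $U^-$ be the union of the length-$L$ cylinders contained in $U_r$, and $U^+$ the union of those meeting $U_r$. By Lemma 3 and (2), for large $C_1$,
$$U^-\subset U_r\subset U^+\subset U_{2r},\qquad\mu(U^+\setminus U^-)\le r\,\mu(U_r).\tag{4}$$
Put
$$N=\lceil r^{-\varepsilon}\rceil,\qquad\delta=\sqrt{L/N},\qquad G^{(N)}=\bigcup_{k=0}^{N-L}\sigma^{-k}G.$$
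Here $\varepsilon>0$ is so small that $N^3\rho^{\ell/2}\to0$ and $N^2\rho^{\ell/b_0}\to0$. Sets determined by the first $N$ letters are identified with subsets of $D^N$.

## 3. The functional $\Phi$

Write $\langle E,E'\rangle_i=\int\mu(E\mid\mathcal F_i)\,\mu(E'\mid\mathcal F_i)\,d\mu$.

**Lemma 4.** *The functional $\Phi$ is monotone and shift-invariant. For $0\le\kappa\le1$, the following hold.*

*(a) $\mu(E)/\chi_d\le\Phi(E)\le\mu(E)/\chi_1$. If $\mu(E\mid\mathcal F_{i-1})\le\kappa$ everywhere, then $\Phi(E)=(1+O(\kappa))\chi_i^{-1}\int u_i^E\,d\mu$.*

*(b) $|\Phi(E)-\Phi(E')|\le C\mu(E\triangle E')^\gamma\mu(E\cup E')^{1-\gamma}$.*

*(c) If $A\subset D^N$, $p,q\in\mathcal P$ and $N|p-q|\le\kappa$, then $|\Phi_p(A)-\Phi_q(A)|\le C\kappa^\gamma\mu_p(A)$.*

*(d) Suppose finitely many sets $E_k$ satisfy $\sum_k\mu(E_k)\le b$ and $\sum_{j\ne k}\langle E_j,E_k\rangle_i\le\kappa b$ for $1\le i\le d$. Then*
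$$\Big|\Phi\Big(\bigcup_kE_k\Big)-\sum_k\Phi(E_k)\Big|\le C\kappa^\gamma b.$$

*Proof.* The $\phi_i$ are increasing, and conditioning on $\mathcal F_i$ commutes with the shift. We have $(\chi_i/\chi_{i+1})t\le\phi_i(t)\le t$ and $\phi_i(t)=(\chi_i/\chi_{i+1})t(1+O(t))$. These facts give $u_i^E\le\mu(E\mid\mathcal F_i)$ and part (a).

Extend $\phi=\phi_i$ by $1$ on $[1,\infty)$. Let $\eta\in(0,1)$ be a lower bound for all the ratios $\chi_i/\chi_{i+1}$. Then
$$|\phi(t)-\phi(t')|\le2|t-t'|^\eta\max(t,t')^{1-\eta}.\tag{5}$$
Indeed, use $\phi'\le2$ if both arguments are at most $1/2$, and $|\phi(t)-\phi(t')|\le|t-t'|^\eta$ otherwise.

Suppose $f,f'\ge0$ have integrals $O(b)$ and $\|f-f'\|_1=O(\kappa b)$. By (5) and Hölder's inequality,
$$\big\|\phi(\mathbb E[f\mid\mathcal F_i])-\phi(\mathbb E[f'\mid\mathcal F_i])\big\|_1=O(\kappa^\eta b).\tag{6}$$
Downward induction on $i$ proves (b).

For (c), the ratio $q^N/p^N$ is $e^{O(\kappa)}$ on $D^N$. So conditional expectations of nonnegative functions change by factors $e^{O(\kappa)}$. The change of exponent alters $\phi_i(t)$ by $O(\kappa t)$. The same induction now applies. If $p$ and $q$ number the coordinates differently, all their exponents agree up to $O(\kappa)$, and (a) suffices.

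For (d), let $t_k\in[0,1]$, $T=\sum t_k$ and $S=\sum_{j\ne k}t_jt_k$. We claim that
$$\Big|\phi(T)-\sum\phi(t_k)\Big|\le CS^\eta T^{1-\eta}.\tag{7}$$
If $T\le1/2$, boundedness of $\phi''$ on $[0,1/2]$ gives the bound $CS$, and $S\le T$. If $T>1/2$, let $t=\max t_k$. Then $S\ge T(T-t)$, so $T-t\le2S$. Apply (5) to $\phi(T)-\phi(t)$, and bound the sum of the remaining terms by $T-t$. This proves (7).

Now $\|1_{\bigcup E_k}-\sum1_{E_k}\|_1\le\kappa b$, by the hypothesis for $i=d$. To pass from level $i+1$ to level $i$, apply (6), and then (7) with $t_k=\mathbb E[u_{i+1}^{E_k}\mid\mathcal F_i]$. Here $\int S\le\kappa b$ and $\int T\le b$. By induction and Hölder's inequality,
$$\Big\|u_i^{\bigcup E_k}-\sum_ku_i^{E_k}\Big\|_1\le C\kappa^{\eta^{d-i}}b.\qquad∎$$

For a probability vector $P$ on $D^N$, put
$$I_p(P)=\sum_i\beta_i(p)\operatorname{KL}(\pi_iP\,\|\,\pi_ip^N),$$
where KL is relative entropy. The following is a relative-entropy form of the optimisation in [KP].

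**Lemma 5.** *For $A\subsetneq D^N$,*
$$\min_{P(A)=0}I_p(P)=-\chi_1^{-1}\log\big(1-\chi_1\Phi_p(A)\big)\ge\Phi_p(A).$$
*There is a minimiser with $\|P-p^N\|_1\le2d\,\mu(A)$.*

*Proof.* Put $V_i=1-u_i^A$ and $\bar V_i=\mathbb E[V_i\mid\mathcal F_{i-1}]$. Then $V_{i-1}=\bar V_i^{\chi_{i-1}/\chi_i}$ for $i\ge2$, and $\bar V_1=1-\chi_1\Phi(A)$. All these functions are positive off $A$.

Write $K_i=\operatorname{KL}(\pi_iP\|\pi_ip^N)$, so that $I_p(P)=\sum_i(K_i-K_{i-1})/\chi_i$. The chain rule and Gibbs' inequality on each atom of $\mathcal F_{i-1}$ give
$$K_i-K_{i-1}\ge\int\log(V_i/\bar V_i)\,dP.$$
Divide by $\chi_i$ and sum. Since $V_d=1$ off $A$, the right side telescopes to $-\chi_1^{-1}\log\bar V_1$.

Equality holds for the probability density $\prod_iV_i/\bar V_i$ with respect to $p^N$, where $0/0=0$. This density is at least $\prod V_i\ge1-\sum u_i^A$. Hence $\|P-p^N\|_1\le2\sum_i\int u_i^A\,d\mu\le2d\mu(A)$. ∎

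## 4. The cost of one window

**Proposition 6.** *Let $G\subset U_{2r}$ be a Borel set depending on $r$. If $z$ is periodic, assume that $wG_w\subset G_w$ for each $w\in W$, where $G_w=G\cap[w]$. Then*
$$N^{-1}\Phi(G^{(N)})=\Gamma(G)+o(\mu(G)).$$
*For a sponge with $z_1$ irrational and not Liouville, the error is $O(r^c\mu(G))$.*

The hypothesis holds for $G=U_r$, because $F_w$ contracts towards its fixed point.

*Proof.* Let $\hat G$ be the union of the cylinders of length $\min(j,\ell)$ that meet $G$. The functions $\mu(\hat G\mid\mathcal F_i)$ and $\mu(\sigma^{-j}G\mid\mathcal F_i)$ depend on disjoint sets of positions. By independence and Lemma 2(a),
$$\langle G,\sigma^{-j}G\rangle_i\le C\rho^{\min(j,\ell)}\mu(G).\tag{8}$$
Recall that $N\rho^\ell\to0$. So a sum over $j\le N$ of terms obeying this bound is $o(\mu(G))$ as soon as each fixed term is.

*Non-periodic centres.* Fix $i,j\ge1$. Split $G$ into the pieces $G_\zeta$ near the codings $\zeta\in Z$. If $\sigma^j\pi_i\zeta\ne\pi_i\zeta'$, then $\langle G_\zeta,\sigma^{-j}G_{\zeta'}\rangle_i=0$ for small $r$.

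Otherwise $\pi_i\zeta$ is periodic, by Lemma 2(b). Since $\zeta$ is not periodic, some letter of $\pi_i\zeta$ has more than one lift. That letter recurs, so the $i$-fibre of $\zeta$ is infinite. By (3), the term is $o(\mu(G))$. Therefore
$$\sum_{j=1}^N\langle G,\sigma^{-j}G\rangle_i=o(\mu(G)).\tag{9}$$
Apply Lemma 4(d) to the sets $\sigma^{-k}G$, $0\le k\le N-L$, and use $L/N\to0$.

For a sponge, a nonzero $j$th term in (9) forces $\|(m_1^j-1)z_1\|\le4m_1^jr$. Under the Diophantine hypothesis this requires $j\ge c\log(1/r)$. By (8), the sum is then $O(r^c\mu(G))$, which gives the stated error.

*Periodic centres.* As in extreme value theory (see [FFT]), we count each cluster of visits once. We use the entrance sets
$$E_w=\sigma^{-\tau}G_w\setminus[w].$$
If $\sigma^k\omega\in G_w$ and $k\ge\tau$, then $\sigma^{k-\tau}\omega\in G_w\cup E_w$. Hence $G^{(N)}$ and $\bigcup_wE_w^{(N)}$ differ by measure at most $2\tau\mu(G)$.

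Fix $i$, $j\ge0$ and $w,w'\in W$, with $(j,w')\ne(0,w)$. The quantity $\langle E_w,\sigma^{-j}E_{w'}\rangle_i$ obeys the bound (8). We show that it is $o(\mu(G))$. If $w^\infty$ has an infinite $i$-fibre, this follows from (3).

Otherwise $[w]\in\mathcal F_i$. For any fixed $K$ and small $r$, the function $\mu(E_w\mid\mathcal F_i)$ is then supported on $\sigma^{-\tau}[w^K]$. Suppose that $K$ is large and some $\omega$ in this set lies in $\sigma^{-j}E_{w'}$. Then $\sigma^jw^\infty=w'^\infty$. This forces $j\ge1$, and Lemma 2(b) gives $w=w'$ and $\tau\mid j$. But then $\sigma^j\omega\in[w]$, contradicting $\sigma^j\omega\in E_w$. So the quantity vanishes.

Lemma 4(b) and (d) now give
$$N^{-1}\Phi(G^{(N)})=\sum_w\Phi(E_w)+o(\mu(G)).$$

Finally, let $i_0$ be least such that $[w]\in\mathcal F_{i_0}$. For $i\ge i_0$, downward induction gives
$$u_i^{E_w}=1_{\Sigma\setminus[w]}\cdot(u_i^{G_w}\circ\sigma^\tau).$$
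Thus $\int u_{i_0}^{E_w}d\mu=(1-\mu[w])\int u_{i_0}^{G_w}d\mu$. The $(i_0-1)$-fibre of $w^\infty$ is infinite. By (3) and Lemma 4(a), $\Phi(E_w)=(1+o(1))(1-\mu[w])\Phi(G_w)$. ∎

## 5. Joining windows

We generate blocks from right to left. The difficulty is that some blocks are almost impossible to extend without entering the hole. We discard these in advance.

**Proposition 7.** *Let $G$ be a union of length-$L$ cylinders with $h:=\mu(G)\le\delta/N$. There is a stationary, irreducible, aperiodic Markov chain $(B_k)$ on a subset of $D^N$, with transition vectors $P_v$, such that no concatenation $B_M\cdots B_1$ contains a word of $G$, and*
$$\mathbb E\,I_p(P_{B_0})\le\Phi(G^{(N)})+C\delta^\gamma Nh,\qquad\mathbb E\|P_{B_0}-p^N\|_1\le CNh.$$

*Proof.* For $v\in D^N$, let $J_v$ be the set of $u\in D^N$ such that a word of $G$ occurs across the junction in $uv$. Put $f(v)=\mu(J_v)$. Then $\int f\,dp^N\le Lh$. So the set $\mathcal B=\{f>\delta\}$ has measure at most $Lh/\delta=\delta Nh$.

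For $v\notin\mathcal B$, put $A_v=G^{(N)}\cup\mathcal B\cup J_v$. Then
$$\mu(A_v)\le2Nh+f(v)\le3\delta.$$
Let $P_v$ be the minimiser from Lemma 5 for $A_v$. These vectors define a transition matrix on $D^N\setminus\mathcal B$.

Since $\|P_v-p^N\|_1\le6d\delta<1$, any two rows have a common positive entry. Hence there is exactly one closed irreducible class, it is aperiodic, and every row gives it positive mass. Let $(B_k)$ be the stationary chain on this class. Its concatenations avoid $G$ by construction.

Put $\bar f=\mathbb Ef(B_0)$. By stationarity,
$$\bar f=\mathbb E\int\min(f,\delta)\,dP_{B_0}\le Lh+2d\delta(2Nh+\bar f).$$
Thus $\bar f\le C\delta Nh$, and consequently
$$\mathbb E\mu(A_{B_0})\le CNh,\qquad\mathbb E\mu(A_{B_0}\setminus G^{(N)})\le C\delta Nh.$$
The first bound gives the required $\ell^1$ estimate. Lemma 5 gives $I_p(P_v)\le(1+C\delta)\Phi(A_v)$. Lemma 4(b) and Hölder's inequality finish the proof. ∎

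## 6. Proof of Theorem 1

**Lower bound for the dimension.** Fix $p\in\mathcal M$ and apply Proposition 7 to $G=U^+$. Let $q$ be the expected letter-frequency vector of $B_0$. Then $|q-p|\le CNh$.

Fix a state of the chain. By irreducibility and aperiodicity, each path $B_1,\dots,B_M$ extends to a loop at this state, using a fixed number of extra steps at each end. Write the loop from right to left and delete its rightmost block. The resulting words have equal length, and all their concatenations avoid $U^+$. Their expected letter frequencies tend to $q$ as $M\to\infty$.

The $\pi_i$-projections of these words have entropy at least
$$\begin{aligned}H(\pi_iB_1,\dots,\pi_iB_M)&\ge M\,\mathbb EH(\pi_iP_{B_0})\\&\ge M\big(NH(\pi_iq)-\mathbb E\operatorname{KL}(\pi_iP_{B_0}\|\pi_ip^N)\big).\end{aligned}$$
The first inequality conditions each projected block on all the preceding unprojected blocks. The second uses $-\sum(\pi_iq)\log(\pi_ip)\ge H(\pi_iq)$.

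Apply (1) and let $M\to\infty$. Each relative entropy is at most $\chi_dI_p(P_{B_0})$, so changing the weights from $q$ to $p$ gives
$$\dim_HX_r\ge g(q)-(1+C|q-p|)\,N^{-1}\mathbb EI_p(P_{B_0}).$$
By Lemma 1, $g(q)\ge s-CN^2h^2$. By (2) and the choice of $N$, $N^2h\le C/N$. Proposition 7, (4) and Lemma 4(b) now give, for every $p\in\mathcal M$,
$$s-\dim_HX_r\le N^{-1}\Phi_p(U_r^{(N)})+Cr^c\mu_p(U_r).\tag{10}$$

**Upper bound for the dimension.** Let $A=(U^-)^{(N)}$ and $\mathcal W=D^N\setminus A$. Then $Y(U_r)\subset\mathcal W^{\mathbb N}$. Take a maximiser $P$ in (1), and let $q=\bar P$. Since $H(\pi_iP)=NH(\pi_iq)-\operatorname{KL}(\pi_iP\|\pi_iq^N)$,
$$\dim_HX_r\le g(q)-N^{-1}I_q(P).$$

In particular, $s-g(q)\le C\rho^\ell$ by (10) and (2). Lemma 1 provides $p\in\mathcal M$ with $|p-q|\le C\rho^{\ell/b_0}$. For small $r$ we therefore have $q\in\mathcal P$ and $N|p-q|\le1/N$. Lemma 5, Lemma 4(b),(c) and (4) give, for this $p$,
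$$s-\dim_HX_r\ge N^{-1}\Phi_q(A)\ge N^{-1}\Phi_p(U_r^{(N)})-Cr^c\mu_p(U_r).\tag{11}$$

Finally, $\Gamma_p(U_r)\asymp\mu_p(U_r)$ uniformly in $p$. Both assertions of Theorem 1 follow from (10), (11) and Proposition 6. ∎

## 7. Proof of Theorem 2

**(a)** By (3), $\|\mu(U_r\mid\mathcal F_{d-1})\|_\infty\to0$. Apply Lemma 4(a) with $i=d$.

**(b)** If $j=d$, use (a). Suppose that $j<d$, and put $k_i=\log(1/r)/\log m_i$.

By tameness, every $\omega\in U_{2r}$ shares its first $(1-o(1))k_i$ digits in coordinate $i$ with $\zeta$. Conversely, sharing $k_i+O(1)$ digits in each coordinate $i$ puts $\omega$ in $U_r$. The two conditions differ at only $o(k_1)$ positions. Hence
$$\mu(U_{2r})\le r^{-o(1)}\mu(U_r).\tag{12}$$

Choose $K$ such that every letter $\zeta_k$ with $k>K$ is determined by $\pi_j\zeta_k$. Put
$$V=\pi_j^{-1}(\pi_jU_r),\qquad U'=V\cap[\zeta|_K]\supset U_r.$$
Given $\omega'\in U'$, choose $\omega\in U_r$ with $\pi_j\omega=\pi_j\omega'$. Both sequences agree with $\zeta$ in their first $(1-o(1))k_j$ letters. Their images differ only in coordinates after the $j$th, so
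$$|\Pi\omega-\Pi\omega'|\le Cm_{j+1}^{-(1-o(1))k_j}\le r^{1+c}.$$
By Lemma 3 and (12), $\mu(U'\setminus U_r)=o(\mu(U_r))$. Lemma 4(b) therefore lets us replace $U_r$ by $U'$.

For $i\ge j$, downward induction shows that $u_i^{U'}$ equals $t_i$ on $V\cap\pi_i^{-1}[\pi_i\zeta|_K]$ and vanishes elsewhere. Thus
$$\int u_j^{U'}d\mu=t_j\mu(V),\qquad\mu(U')=q_j\cdots q_{d-1}\,\mu(V).$$
The $(j-1)$-fibre of $\zeta$ is infinite and $U'\subset U_{2r}$. So (3) and Lemma 4(a) give $\Phi(U')\sim t_j\mu(V)/\log m_j$. Apply Theorem 1.

**(c)** Take
$$D=\{(0,0),(1,0),(2,0),(2,1)\},\qquad z=\Big(\sum_{j\ge1}3^{-j!},\,0\Big).$$
The centre has a single coding $\zeta$, which is not periodic. Put $\eta=\log3/\log4$ and $a=1/(2+2^\eta)$. The maximising vector is $(a,a,2^{\eta-1}a,2^{\eta-1}a)$. By Theorem 1 and Lemma 4(a), all limit points of $R$ lie in $[1/\log4,1/\log3]$. Let $J=j!\to\infty$.

First take $r=3^{-J-1}$. Then $[\zeta|_{J+2}]\subset U_r\subset U_{2r}\subset[\zeta|_{J-1}]$. The $1$-fibres meeting $U_r$ have images of diameter $O(4^{-J})=o(r)$. By Lemma 3, their union $V$ has $\mu(V)\sim\mu(U_r)$. Since $\Phi(V)=\mu(V)/\log3$, we get $R(r)\to1/\log3$.

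Now take $r=3^{-2J}$. The part of $U_r$ with $J$th letter $(1,0)$ lies in $[\zeta|_{2J-1}]$, so it has measure $O(a^{2J})$. On the remaining part $E$, the first-coordinate digits are $2$ from position $J+1$ to position $2J-O(1)$. The second-coordinate digits vanish up to position $2\eta J-O(1)$. Conversely, these conditions, extended by $O(1)$ digits and following the appropriate prefix of length $J$, imply membership of $E$. Therefore
$$\|\mu(E\mid\mathcal F_1)\|_\infty=O(2^{-(2\eta-1)J})\to0,\qquad\mu(E)\asymp a^{2J}2^{(1-\eta)J}.$$
So $\mu(E)\sim\mu(U_r)$, and Lemma 4(a),(b) gives $R(r)\to1/\log4$. ∎

## 8. Proof of Theorem 3

### 8.1 Lifting

**Lemma 8.** *For some $K$, every $y\in\pi\Sigma$ has a lift containing none of the words $\zeta|_K$ with $\zeta\in Z$ non-rigid.*

*Proof.* Call $k$ a *branching position* of $\zeta$ if $\pi\zeta_k$ has more than one lift. Choose $J$ with $e\,2^{-J}|Z|J^2\le1$. For non-rigid $\zeta$, let $S_\zeta$ consist of $J$ branching positions if there are infinitely many, and of one branching position otherwise. Take $K$ much larger than all these positions.

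Lift the letters of $y$ independently and uniformly. Whenever $\sigma^ty\in[\pi\zeta|_K]$, declare the event
$$\omega_{t+k}=\zeta_k\quad\text{for all }k\in S_\zeta$$
to be bad. It suffices to avoid all bad events.

Distinct codings of $z$ have no common tail, because in some coordinate $i$ one ends in $0^\infty$ and the other in $(m_i-1)^\infty$. So if $\zeta$ has a finite fibre, $\pi\zeta$ has no tail in common with the projection of any other coding. For large $K$, a bad event belonging to such a $\zeta$ therefore shares its one position with no other bad event. It can be avoided separately.

Each remaining bad event has probability at most $2^{-J}$, and shares positions with fewer than $|Z|J^2$ others. By the symmetric Lovász local lemma [AS], any finite collection of them can be avoided. Compactness completes the proof. ∎

If no coding is rigid, it follows that $\pi Y(U^+)=\pi\Sigma$ and $\widetilde U_r=\emptyset$ for small $r$.

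### 8.2 Reduction to entropy

The proofs in §§3–5 remain valid if all the $\chi_i$ are replaced by $1$. Do this for the uniform vector, so that $\Phi=\lambda$ and $I$ is ordinary relative entropy. The weights $\beta_i$ in the dimension formulae below keep their original values.

Let $G$ be as in Proposition 7, and let $h_*(G)$ be the entropy per letter of its chain. Counting words of length $N$ gives
$$h_*(G)\le h_{\rm top}(Y(G))\le\log|D|-N^{-1}\lambda(G^{(N)}).$$
By Proposition 7, both entropies therefore equal
$$\log|D|-N^{-1}\lambda(G^{(N)})+o(\lambda(G)).\tag{13}$$
By (4) and Proposition 6, for $G=U^\pm$ this is
$$\log|D|-(1+o(1))\,\theta_B\lambda(U_r).\tag{14}$$

In §8.3 we prove that, when $d=2$ and a rigid coding exists,
$$h_{\rm top}(\pi Y(U^\pm))=\log|\pi D|-(1+o(1))\,\tilde\theta_B\tilde\lambda(\widetilde U_r).\tag{15}$$
We have $\dim_BX=\sum_i\beta_i\log|\pi_iD|$. So in all cases the theorem follows once we show
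$$\overline{\dim}_BX_r\le\sum_i\beta_i\,h_{\rm top}(\pi_iY(U^-)),\tag{16}$$
$$\underline{\dim}_BX_r\ge\beta_d\,h_*(U^+)+\sum_{i<d}\beta_i\,h_{\rm top}(\pi_iY(U^+)).\tag{17}$$

Put $k_i=\lfloor n/\log m_i\rfloor$ and $k_{d+1}=0$. Specifying $\pi_i\omega_k$ for $k_{i+1}<k\le k_i$, for each $i$, determines a grid box with sides comparable to $e^{-n}$. Since $k_i-k_{i+1}=\beta_in+O(1)$, counting these boxes proves (16).

For (17), let $\ell'=\lfloor\ell/2\rfloor$. Let $\mathcal S$ be the set of length-$\ell'$ subwords of the length-$\ell$ prefixes of points of $U^+$. Then $|\mathcal S|\le C\ell$.

Suppose $v\in D^N$ does not begin with a word of $\mathcal S$. Any occurrence of $U^+$ across the junction of $uv$ then has at least $\ell'$ letters in $u$. In the notation of §5, $f(v)\le CL\rho^{\ell'}\le\delta$. So $P_v$ is defined and gives positive mass to the closed class.

Consequently, any $\omega\in Y(U^+)$ whose projection begins with a word $\tilde v\notin\pi\mathcal S$ of length $\ell'$ can be preceded, within $Y(U^+)$, by any path of the chain. This needs only a connecting word of fixed length. The paths supply at least $e^{(h_*(U^+)-o(1))k_d}$ choices for the first $k_d$ letters, as $n\to\infty$. It remains to see that prescribing a suitable $\tilde v$ does not lower the growth rate of the remaining patterns.

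If $\pi Y(U^+)=\pi\Sigma$, any $\tilde v\notin\pi\mathcal S$ will do. One exists because $|\pi D|\ge2$.

Otherwise $d=2$. Take an ergodic measure of maximal entropy on $\pi Y(U^+)$. By (15), its entropy exceeds $(\log|\mathcal S|)/\ell'$, so it gives positive mass to some $[\tilde v]$ with $\tilde v\notin\pi\mathcal S$. By the Shannon–McMillan–Breiman theorem, the words beginning with $\tilde v$ have full growth rate. This proves (17).

### 8.3 Proof of (15)

Let $d=2$, and let $\zeta$ be a rigid coding. Put $k=\lfloor\log(1/r)/\log m_1\rfloor$ and $b=|\pi D|^{-k}$. The set $\widetilde U_r$ contains $[\pi\zeta|_{k+C}]$, and $\pi U_{2r}$ meets $O(1)$ cylinders of length $k$. Hence
$$\tilde\lambda(\widetilde U_r)\asymp\tilde\lambda(\pi U_{2r})\asymp b.$$

We apply the earlier results to the one-dimensional projected sponge with centre $z_1$, decreasing $\varepsilon$ if necessary. By rigidity and Lemma 2, $z_1$ is periodic exactly when $z$ is, and then with the same period.

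By Lemma 8, the fibre over any $y\in\widetilde U_r$ contains a point close to a rigid coding. So the whole fibre is close to that coding. In the periodic case, it follows that $\widetilde U_r$ satisfies the hypothesis of Proposition 6: for rigid $w^\infty$, the fibre over $(\pi w)y$ is $w\,\pi^{-1}y$. In both cases,
$$N^{-1}\tilde\lambda(\widetilde U_r^{(N)})\sim\tilde\theta_B\tilde\lambda(\widetilde U_r).$$

Clearly $\pi Y(U^+)\subset\pi Y(U^-)\subset Y(\widetilde{U^-})$. By (13), which also holds with $2L$ in place of $L$, it suffices to find a union $V\supset\widetilde U_r$ of length-$2L$ cylinders such that
$$Y(V)\subset\pi Y(U^+),\qquad\tilde\lambda(V\setminus\widetilde{U^-})=o(b).$$

The *top lift* of $y$ always uses the highest digit in each column, and the *bottom lift* uses the lowest. Each sends $\tilde\lambda$ to a Bernoulli measure on a subcarpet. Lemma 3 applies to these measures. Indeed, its proof does not require the centre to lie in the attractor, and here it only needs the first coordinate to be nonconstant. Thus, whenever $t\to0$,
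$$\tilde\lambda\{y:\text{the top or bottom lift lies in }U_{(1+t)r}\setminus U_{(1-t)r}\}=o(b).\tag{18}$$

*Non-periodic centres.* Take
$$V=\widetilde{U^+}\cup\bigcup_{j=1}^L(\pi U^+\cap\sigma^{-j}\pi U^+).$$
If $y\in Y(V)$, its visits to $\pi U^+$ occupy disjoint windows of length $L$. Each window has a lift outside $U^+$, so $y\in\pi Y(U^+)$.

By (9) for the projected system, the union over $j$ has measure $o(b)$. If $y\in\widetilde{U^+}\setminus\widetilde{U^-}$, the largest distance from $z$ on its fibre is $r+o(r)$. The fibre lies in a short vertical segment near $z$, so by convexity this distance is attained at the top or bottom lift. Now use (18).

*Periodic centres.* Let $V$ be the union of the sets $\pi(U^+\cap[w])$ over those $w\in W$ for which $w^\infty$ is rigid. Lemma 8 gives $\widetilde U_r\subset V$ and $Y(V)\subset\pi Y(U^+)$.

The interval $F_{\pi w}^n[0,1]$ contains a relative neighbourhood of radius $cm_1^{-n\tau}$ of its fixed point. So each $y\in V$ agrees with one of these sequences $\pi w^\infty$ for $k-O(1)$ letters. By rigidity, its fibre has diameter $O(m_2^{-k})=o(r)$. If also $y\notin\widetilde{U^-}$, its top lift is at distance $r+o(r)$ from $z$, and (18) applies again.

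This proves (15) and completes the proof of Theorem 3. ∎

## References

[AS] N. Alon, J. Spencer, *The Probabilistic Method*, Wiley, Chapter 5.

[Ba] K. Barański, Hausdorff dimension of the limit sets of some planar geometric constructions, *Adv. Math.* 210 (2007).

[BF] J. Barral, D.-J. Feng, Non-uniqueness of ergodic measures with full Hausdorff dimension on a Gatzouras–Lalley carpet, arXiv:1111.2419.

[BY] L. Bunimovich, A. Yurchenko, Where to place a hole to achieve a maximal escape rate, *Israel J. Math.* 182 (2011).

[CTV] K. Costello, T. Tao, V. Vu, Random symmetric matrices are almost surely nonsingular, *Duke Math. J.* 135 (2006).

[DS] T. Das, D. Simmons, The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result, *Invent. Math.* 210 (2017).

[FFT] A. C. M. Freitas, J. M. Freitas, M. Todd, The extremal index, hitting time statistics and periodicity, *Adv. Math.* 231 (2012).

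[FJR] A. Ferguson, T. Jordan, M. Rams, Dimension of self-affine sets with holes, *Ann. Acad. Sci. Fenn. Math.* 40 (2015), 63–88; arXiv:1206.2219.

[FP] A. Ferguson, M. Pollicott, Escape rates for Gibbs measures, *Ergodic Theory Dynam. Systems* 32 (2012).

[KL] G. Keller, C. Liverani, Rare events, escape rates and quasistationarity: some exact formulae, *J. Stat. Phys.* 135 (2009).

[KMS] D. Kong, C.-Y. Ma, K. Simon, Random survivor sets with moving holes in Bedford–McMullen carpets, arXiv:2610.31440.

[KP] R. Kenyon, Y. Peres, Measures of full dimension on affine-invariant sets, *Ergodic Theory Dynam. Systems* 16 (1996).

[KR] H. Koivusalo, M. Rams, Dimension of generic self-affine sets with holes, arXiv:1711.06900.

[LG] S. Lalley, D. Gatzouras, Hausdorff and box dimensions of certain self-affine fractals, *Indiana Univ. Math. J.* 41 (1992).
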